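\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\oM{\overline{\mathcal M}}
\def\oH{\overline{\mathcal H}}
\def\cH{\mathcal H}
\def\F{\mathcal F}
\def\cN{\mathcal N}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\ba{\mathbf a}
\def\sX{\mathsf X}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title[Virtual volumes are Masur--Veech volumes]{Virtual volumes of strata with simple poles are Masur--Veech volumes}
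\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sauvaget attached a virtual volume, defined as an intersection number, to strata of differentials with simple poles whose residues add up to zero in prescribed groups. We allow arbitrary linear conditions on the residues and prove that the virtual volume is an actual volume. Up to an explicit factor, it is the Masur--Veech measure of the set of differentials with fixed real residues whose core has area at most one. We compute all these volumes from a single constant term identity, show that their generating series solves the dispersionless KP hierarchy, and extend Sauvaget's hierarchy from one zero to any number of zeros. For grouped residue conditions we also obtain an asymptotic formula that is uniform in the genus, the zeros and the poles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

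\section{Introduction}

\subsection{Strata with linear residue conditions}
Fix integers $g,m\geq 0$ and $n\geq 1$, and a vector $\mu=(k_1,\ldots,k_n)$ of positive integers with
$$|\mu|=k_1+\dots+k_n=2g-2+n+m.$$
We put $N=2g+n-1$. The stratum $\cH(\mu,m)$ parametrizes differentials $\omega$ on smooth curves $C$ of genus $g$ with distinct markings $Z_1,\dots,Z_n,Q_1,\dots,Q_m$, such that ${\rm div}(\omega)=\sum(k_i-1)Z_i-\sum Q_j$. We call the $Z_i$ zeros even when $k_i=1$, and we normalize residues as periods: $r_j=\oint_{Q_j}\omega$.

Let $R\subset\{r\in\CC^m:\sum r_j=0\}$ be any linear subspace that lies in no coordinate hyperplane. The differentials with residues in $R$ form a smooth orbifold $\cH(\mu,R)$ of dimension $N+\dim R$, possibly empty. A subset $I\subset\{1,\dots,m\}$ is \emph{resonant} if $r_I=\sum_{j\in I}r_j$ vanishes on $R$. The empty set and the full set are resonant. The resonant sets of a vector $r$ are those of $\CC r$.

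For example, cut the poles into blocks of sizes $\rho=(\rho_1,\dots,\rho_\ell)$, all at least $2$, and require the residues in each block to add up to zero. This defines the subspaces $R(\rho)$ studied in~\cite{Sau25}.

\subsection{Virtual volumes}
Let $\EE_R\to\oM_{g,n+m}$ be the bundle of stable differentials with at most simple poles at the $Q_j$ and residues in $R$. Let $\PP\oH(\mu,R)\subset\PP\EE_R$ be the closure of the projectivized stratum, let $\xi=c_1(\mathcal O(1))$, and let $\psi_i$ be the cotangent class at $Z_i$.

\begin{definition}
The \emph{virtual volume} of $\cH(\mu,R)$ is
\begin{equation}\label{eq:def}
\Vol(\mu,R)=\frac{2\,(2\pi i)^{2g}\,a(\mu,R)}{(|\mu|-1)!\,k_1\cdots k_n},\qquad
a(\mu,R)=\int_{\PP\oH(\mu,R)}\xi^{2g-1+\dim R}\prod_{i=2}^n k_i\psi_i .
\end{equation}
\end{definition}

For $m=0$ this is the Masur--Veech volume, by the theorem of Chen, M\"oller, Sauvaget and Zagier~\cite{CMSZ}. For $R=R(\rho)$ it is the definition of Sauvaget~\cite{Sau25}.\footnote{We take the exponent of $\xi$ dictated by the dimension, and the sign that makes the holomorphic volumes positive.} The volume is called virtual there because no measure is attached to it: the natural ${\rm SL}(2,\RR)$-invariant measures on meromorphic strata have infinite mass.

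\subsection{Virtual volumes as Masur--Veech volumes}
Our main result supplies the measure. Let $F_r\subset\cH(\mu,m)$ be the \emph{isoresidual fibre} of differentials with residue vector exactly $r$. In period coordinates it is an affine space over $H^1(C,\{Z_i\};\CC)\simeq\CC^N$. Its \emph{Masur--Veech measure} $\nu_r$ is the Lebesgue measure for which $H^1(C,\{Z_i\};\ZZ\oplus i\ZZ)$ has covolume one.

Each pole is surrounded by a maximal half-infinite flat cylinder containing no $Z_i$. The complement of these $m$ disjoint cylinders is the \emph{core}. We write $A(\omega)<\infty$ for its area, and we put $\|r\|=\sum|r_j|$.

\begin{theorem}\label{thm:measure}
Let $m\geq2$, and let $r\in\CC^m$ have the same resonant sets as $R$, as a general vector of $R$ does. Put
$$V=\frac{|\mu|!}{2\,N!}\Vol(\mu,R).$$
If $r$ is real, then for all $T>0$
$$\nu_r\{\omega\in F_r: A(\omega)\leq T\}=V\,T^N .$$
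If $r$ is complex, then for all $T>\|r\|^2$
$$V\,(T-\|r\|^2)^N\ \leq\ \nu_r\{\omega\in F_r:A(\omega)\leq T\}\ \leq\ V\,(T+\|r\|^2)^N .$$
\end{theorem}

The resonance equations have integer coefficients, so a suitable real $r$ exists for every $R$. Taking $R=\CC r$ shows that the theorem also covers every isoresidual fibre. For $m=0$ we would have $V=\Vol/2N$, the usual normalization. Thus Theorem~\ref{thm:measure} extends the intersection formula of~\cite{CMSZ} to surfaces with cylindrical ends.

\begin{corollary}\label{cor:positive}
We have $\Vol(\mu,R)>0$ whenever $\cH(\mu,R)$ is not empty. If $R\subset R'$, then $\Vol(\mu,R)\leq\Vol(\mu,R')$.
\end{corollary}

\begin{remark}
We prove Theorem~\ref{thm:measure} by computing both sides. On the flat side we adapt the square-tiled count of Eskin and Okounkov~\cite{EO} to surfaces with boundary. Square-tiled surfaces with boundary were counted for principal strata of quadratic differentials in~\cite{ABC}, by other methods. Chen and Prado~\cite{CP} counted the finite isoresidual fibres ($g=0$, $n=1$) and suggested a link with meromorphic Masur--Veech volumes. Their formula is one of our inputs.
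\end{remark}

\subsection{Combinatorics of virtual volumes}
We work over the ring $\mathbb A=\RR[\theta_1,\dots,\theta_m]/(\theta_1^2,\dots,\theta_m^2)$ and write $\theta_I=\prod_{j\in I}\theta_j$. Let $R|_I$ be the projection of $R$ to $\CC^I$. We set
$$\ba(\mu)=\sum_{I\ \rm resonant}a(\mu,R|_I)\,\theta_I,\qquad
\F=\sum_{n\geq1}\frac1{n!}\sum_{k_1,\dots,k_n\geq1}\ba(k_1,\dots,k_n)\,s_{k_1}\cdots s_{k_n}.$$
In each term the genus is determined by $\mu$ and $|I|$, and the term is zero unless this genus is a non-negative integer. Subscripts on $\F$ denote derivatives in the variables $s_k$, and $[\star]$ denotes the coefficient of $\star$. Finally we put
$$S=\lambda-\sum_{k\geq1}s_k\lambda^k+\sum_{p\geq1}p\,\F_p\,\lambda^{-p},\qquad
M_b=b!\,[z^b]\ \frac{z/2}{\sinh(z/2)}\sum_{I\ \rm resonant}\theta_I z^{|I|}.$$

\begin{theorem}\label{thm:ct}
For every $R$ and every $b\geq0$,
\begin{equation}\label{eq:ct}
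[\lambda^0]\,S^b=M_b .
\end{equation}
These identities determine all the numbers $a(\mu,R)$. In particular $a(\mu,R)$ depends on $R$ only through its resonant sets.
\end{theorem}

For the subspaces $R(\rho)$ it is convenient to use instead the series $\F(s,t)$ obtained by replacing $\ba(\mu)$ with
$$\sum_{\ell\geq0}\frac1{\ell!}\sum_{\rho_1,\dots,\rho_\ell\geq2}a(\mu,R(\rho))\,t_{\rho_1}\cdots t_{\rho_\ell}.$$
Then~\eqref{eq:ct} holds with $\exp(\sum_{j\geq2} t_jz^j)$ in place of the sum over resonant sets. Its specialization at $s=0$ is Sauvaget's formula for minimal strata~\cite[Theorem~1.5]{Sau25}. In that paper, strata with several zeros are reached by a separate recursion.

\subsection{An integrable hierarchy for any number of zeros}
Put
$$z(\lambda)=\lambda+\sum_{p\geq1}\F_{1p}\lambda^{-p},\qquad \partial_S=(\partial_\lambda S)^{-1}\partial_\lambda .$$
A Laurent series $f$ in $\lambda^{-1}$ can be re-expanded in powers of $z=z(\lambda)$. We write $f_-$ for the part with negative powers of $z$.

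\begin{theorem}\label{thm:kp}
For every $R$, the series $-\F$ solves the dispersionless KP hierarchy in the times $s_k/k$. That is,
\begin{equation}\label{eq:kp}
\sum_{i,j\geq1}\F_{ij}\,x^iy^j=-\log\Big(1-xy\sum_{p\geq1}\F_{1p}\,\frac{x^p-y^p}{x-y}\Big).
\end{equation}
The series $\F(s,t)$ satisfies~\eqref{eq:kp} and also, for all $j\geq2$,
\begin{equation}\label{eq:tflow}
\sum_{p\geq1}\partial_{t_j}\F_p\,\lambda^{-p}=(-1)^j\big(\partial_S^{\,j-1}\log\lambda\big)_- .
\end{equation}
\end{theorem}

Call $\Theta_j$ the left side of~\eqref{eq:tflow}. At $s=0$ we have $S=z$, and the equations become $\Theta_2=1/(\lambda\partial_\lambda S)$ and $\Theta_j=-\Theta_2\,\lambda\partial_\lambda\Theta_{j-1}$. In our notation, this is the hierarchy for a single zero of~\cite[Theorem~1.8]{Sau25}.

\begin{remark}
Buryak and Rossi~\cite{BR} showed that the coefficients of the dispersionless KP equations count residueless differentials in genus zero. Here the volumes form a solution of these equations. M\"oller and Prado~\cite{MP} recently found that completed volumes of odd quadratic strata satisfy KdV. Bud, Politopoulos and Velstra~\cite{BPV} refined the virtual volumes by spin parity for $n=1$ and $\rho=(2,\dots,2)$. We do not separate connected components.
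\end{remark}

\subsection{Uniform asymptotics}
Let $\ell_2$ be the number of parts of $\rho$ equal to $2$, and let
$$\eta_g=[z^{2g}]\frac{\pi z}{\sin\pi z}=(2-2^{2-2g})\zeta(2g).$$
Then $\eta_0=1$, $1\leq \eta_g<2$, and $\eta_g\to2$.

\begin{theorem}\label{thm:asym}
There is an absolute constant $C$ such that, for all $g$, $\rho$ and $\mu$ with all $k_i\geq2$,
$$\Big|\,k_1\cdots k_n\Vol(\mu,R(\rho))-2\eta_g\,e^{-\ell_2/|\mu|}\Big|\leq \frac C{|\mu|}.$$
\end{theorem}

For $m=0$ this is the Eskin--Zorich conjecture, proved in~\cite{Agg,CMSZ}. An estimate for fixed $\rho$, normalized differently, is announced without proof in~\cite{Sau25}. Theorem~\ref{thm:asym} also applies when the genus stays bounded and the number of poles grows. It cannot hold for all $R$: the stratum with $g=0$, $n=1$ and residues proportional to $(1,\dots,1,-1,\dots,-1)$ is empty for $m\geq4$.

\section{Boundary of strata with residue conditions}

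We derive two recursions for $a(\mu,R)$. The method is that of~\cite{Sau19,CMSZ,Sau25}. We give details because our residue conditions need not come from a partition.

\subsection{Powers of $\xi$}
Consider a family of marked nodal curves, possibly disconnected. Its \emph{total genus} $g'$ is the sum of the arithmetic genera of the connected components. If $R$ is compatible with the residue theorem on each component, then $\EE_R$ is an extension of the trivial bundle $R$ by the Hodge bundle $\EE$, of rank $g'$.

\begin{lemma}\label{lem:vanish}
If $\mathcal O(-1)$ is a line subbundle of $\EE_R$, then $\xi^{2g'+\dim R}=0$. If all fibres have a non-separating node, then $\xi^{2g'-1+\dim R}=0$.
\end{lemma}

\begin{proof}
The bundle $\EE_R(1)$ has a nowhere vanishing section, so
$$\xi^{\dim R}\sum_i c_i(\EE)\,\xi^{g'-i}=0.$$
Multiply by $\sum(-1)^ic_i(\EE)\xi^{g'-i}$ and use Mumford's relation $c(\EE)c(\EE^\vee)=1$. In the second case $c_{g'}(\EE)=0$, so we may first divide this multiplier by $\xi$.
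\end{proof}

\begin{lemma}\label{lem:line}
Consider strata $\cH(\mu^l,R_l)$, $1\leq l\leq c$, of total genus $g$, and put $R=\bigoplus R_l$. Let $\Psi$ be the product of the classes $k_i\psi_i$ over all zeros except the first one of each factor. For $r\in R$, let $\mathcal P_r$ be the closure of the projectivized locus of $c$-tuples with residues in $\CC r$. For general $r$,
$$\int_{\mathcal P_r}\xi^{2g-1+\dim\CC r}\,\Psi=\prod_l a(\mu^l,R_l).$$
If all $\dim R_l\leq1$, this holds for every $r\in R$ with no zero entry.
\end{lemma}

\begin{proof}
Segre classes of cones are multiplicative. So the right side is the integral of $\xi^{2g-1+\dim R}\Psi$ over $\PP\prod\oH(\mu^l,R_l)$.

Suppose that $\dim R\geq2$. A general linear form on $R$ gives a section of $\mathcal O(1)$. On the open stratum it vanishes transversally, since the residue map is a submersion. It vanishes on a boundary component only if all residues do, and there $\xi^{2g}=0$ by Lemma~\ref{lem:vanish}. Hence we may replace $R$ by a general hyperplane and lower the exponent by one. Repeat until $R$ is a line.

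If all $\dim R_l\leq 1$, rescaling the factors separately permutes transitively the vectors of $R$ with no zero entry. This gives the last claim.
\end{proof}

By the case $c=1$, it suffices to prove Theorem~\ref{thm:ct} and equation~\eqref{eq:kp} for $R=\CC r$. We assume this until Section~\ref{ssec:t}. We write $a(\mu,r)$ for $a(\mu,\CC r)$, and $\delta=\dim\CC r$. Thus $\delta=0$ if $m=0$ and $\delta=1$ otherwise.

\subsection{Back-bone graphs}
Let $\Xi$ be the multi-scale compactification of $\PP\cH(\mu,m)$. We use the following facts from~\cite{BCGGM} and~\cite[Sections~3--4]{CMZ}.
\begin{itemize}
\item[(a)] The stack $\Xi$ is smooth and proper. Its boundary strata are indexed by level graphs. Up to finite covers, they parametrize twisted differentials satisfying the global residue condition, modulo rescaling of each level. The classes $\xi$ and $\psi_i$ depend only on the stable curve and the top-level differential.
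\item[(b)] Near a boundary point each level has a scale, which is infinitesimal with respect to the scales of higher levels. The differential divided by this scale converges to the twisted differential on that level.
\item[(c)] Let $\Gamma$ have two levels and no horizontal edge. Let $p_e-1$ be the order at the upper end of the edge $e$, and let $\ell_\Gamma={\rm lcm}(p_e)$. Then $\Gamma$ defines a divisor $D_\Gamma$, locally $\{t=0\}$, and the bottom scale is $t^{\ell_\Gamma}$. Through a common finite cover, $\ell_\Gamma[D_\Gamma]$ corresponds to $\prod p_e/|\Aut\Gamma|$ times the product of the projectivized top and bottom strata.
\end{itemize}

A \emph{back-bone graph} is a two-level tree without horizontal edges whose bottom level is a single vertex of genus $0$. For a top vertex $v$, let $I_v$ be its set of marked poles. Let $\mu_v$ consist of $p_e$, for its unique edge $e$, followed by the $k_i$ of its marked zeros.

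\begin{proposition}\label{prop:backbone}
{\rm(i)} If $n\geq2$, then
$$a(\mu,r)=\sum_\Gamma\frac{\prod p_e}{|\Aut\Gamma|}\Big(\int_{\oH^{\rm res}_\Gamma}\ \prod_{\substack{i\geq3\\ Z_i\ \rm at\ the\ bottom}}k_i\psi_i\Big)\prod_{v\ \rm top}a(\mu_v,r|_{I_v}).$$
The sum is over back-bone graphs with $Z_1,Z_2$ at the bottom, all $Q_j$ on top, and all $I_v$ resonant. The space $\oH^{\rm res}_\Gamma$ is the closure, in the moduli space of the bottom curve, of the locus where the bottom differential has no residues.

{\rm(ii)} If $n=1$, $g\geq1$ and $m\geq2$, then
$$a((k),r)=\sum_\Gamma\frac{\prod p_e}{|\Aut\Gamma|}\ \mathsf N_\Gamma\prod_e a(p_e).$$
The sum is over back-bone graphs with all markings at the bottom, and $a(p)$ is the holomorphic number for $\mu=(p)$. The integer $\mathsf N_\Gamma$ counts bottom differentials with residues $r$ at the $Q_j$ and residue $0$ at the nodes.
\end{proposition}

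\begin{proof}
Let $\mathcal X\subset\Xi$ be the closure of $\PP\cH(\mu,\CC r)$, of dimension $N+\delta-1$. In case (i), let $\sigma$ be the leading coefficient of $\omega$ at $Z_2$. It is a section of a line bundle of class $\xi+k_2\psi_2$, and we put $\alpha=\xi^{2g-1+\delta}\prod_{i\geq3}k_i\psi_i$. In case (ii), let $\sigma$ be the residue at $Q_1$, a section of $\mathcal O(1)$, and put $\alpha=\xi^{2g-1}$. Since $\xi^{2g+\delta}=0$, in both cases $a(\mu,r)$ is the integral of $\alpha$ over the divisor of $\sigma|_{\mathcal X}$. The section vanishes exactly where the chosen marking is below the top level.

\emph{The graphs that contribute.} Let $W$ be a component of this divisor with $\int_W\alpha\neq0$, and let $\Gamma$ be its generic level graph. The ratios of the residues are fixed and non-zero, so all $Q_j$ lie on the same level. Apply Lemma~\ref{lem:vanish} to the top-level curve, over a finite cover of $W$. It shows that this curve has total genus $g$ and no non-separating node, and that in case (i) it carries the poles. So $\Gamma$ is a tree and its lower vertices have genus $0$.

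Every vanishing cycle is therefore separating. At a nearby differential with residues $\kappa r$, its period is $\kappa r_I$ for some $I$. Here $\kappa$ is comparable to the scale of the level of the $Q_j$. By (b), all residues of the twisted differential vanish on the other levels, and on that level they are fixed multiples of a single number. If $m=0$, they all vanish.

Let $n_v$ be the number of special points of a vertex $v$ that are not poles. Stability gives $n_v\geq1$. Once its residues are fixed, the differential at $v$ depends on $2g_v+n_v-1$ parameters. If $\Gamma$ has $h$ horizontal edges, these numbers add up to $N-h$. If $\Gamma$ has $l\geq2$ levels, we get
$$N+\delta-2=\dim W\leq N-h+\delta-l .$$
Hence $h=0$ and $l=2$.

In case (ii) the bottom vertex is unique, because each bottom vertex carries a marked zero. In case (i), several bottom vertices could be rescaled independently. The image of $W$ in $\PP\EE_{\CC r}$ would then have smaller dimension, and $\int_W\alpha$ would vanish. So $\Gamma$ is a back-bone graph. The sets $I_v$ are resonant by the residue theorem.

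\emph{Their multiplicities.} Conversely, fix such a graph. Let $W_\Gamma\subset D_\Gamma$ be the locus where the residues at the nodes vanish and those at the $Q_j$ are proportional to $r$. If $m=0$, then $\mathcal X=\Xi$ and $W_\Gamma=D_\Gamma$.

Otherwise $\mathcal X$ is defined, away from the boundary, by $m-2$ linear equations on the residues. In case (i), suppose that $c'$ top vertices carry poles. We take $c'-1$ of the equations to be sums of residues over sets $I_v$. These sums are periods of vanishing cycles, and we divide them by $t^{\ell_\Gamma}$. In case (ii) we divide all equations by $t^{\ell_\Gamma}$.

The new equations extend holomorphically over the interior of $D_\Gamma$. There they restrict to independent linear forms in the period coordinates of the two levels. In case (i) there are $c'-1$ of them at the bottom and $m-c'-1$ on top; in case (ii) all are at the bottom. The global residue condition already kills the residues at the nodes leading to vertices without poles. So the equations cut out exactly $W_\Gamma$. Thus $\mathcal X$ is smooth along the interior of $W_\Gamma$ and meets $D_\Gamma$ transversally there.

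Now $\sigma$ is $t^{\ell_\Gamma}$ times a unit, so (c) gives the factor $\prod p_e/|\Aut\Gamma|$. Lemma~\ref{lem:line} computes the top-level integral. Finally, a projectivized residueless stratum of genus $0$ with $n'$ zeros has dimension $n'-2$. So in case (i) the bottom integral vanishes unless $Z_1$ is at the bottom.
\end{proof}

Formula (i) is symmetric in the first two zeros, and~\eqref{eq:def} is symmetric in the last $n-1$. Hence $a(\mu,r)$ is symmetric in $\mu$. The closure of the stratum $(\mu,1)$ is the universal curve over that of $\mu$, so the dilaton equation gives
\begin{equation}\label{eq:dilaton}
a((\mu,1),r)=|\mu|\,a(\mu,r),\qquad\text{and thus}\qquad \F_{1p}=p\,\F_p+\sum_k k\,s_k\F_{kp}.
\end{equation}

\section{Minimal strata}

We identify a sequence $X=(X_b)_{b\geq0}$, where $X_0=1$, with the linear form on polynomials $y^b\mapsto X_b$. We set
$$L_X(z)=z\exp\Big(-\sum_{b\geq1}\frac{X_b}{b}z^{-b}\Big),\qquad H_k(X)=-\frac1k[z^{-1}]\,L_X(z)^k .$$
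Formal residues are invariant under change of variable. So the inverse series of $\lambda=L_X(z)$ satisfies
\begin{equation}\label{eq:lagrange}
z=\lambda+X_1+\sum_{k\geq1}H_k(X)\lambda^{-k},\qquad [\lambda^0]\,z^b=X_b .
\end{equation}

\begin{proposition}\label{prop:minimal}
For all $k\geq1$ we have $k\,\ba(k)=H_k(M)$. Equivalently, \eqref{eq:ct} holds at $s=0$.
\end{proposition}

\begin{proof}
The equivalence follows from~\eqref{eq:lagrange}, because $M_1=0$. The coefficient of $\theta_\emptyset$ is the formula of~\cite{Sau18} for holomorphic minimal strata:
\begin{equation}\label{eq:gafa}
\frac1{d!}[\lambda^0]\Big(\lambda+\sum_p p\,a(p)\lambda^{-p}\Big)^d=[z^d]\frac{z/2}{\sinh(z/2)} .
\end{equation}

For the other coefficients we use~\cite[Theorem~1.2]{CP}. Consider differentials on $\PP^1$ with one zero of order $k-1$, labelled poles of orders $b_j$, and a prescribed non-zero vector of residues. Their number is
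$$-\frac1{k^2}\sum_{\pi}\ \prod_{J\in\pi}\Big(-k\,\frac{(b_J-1)!}{(b_J-|J|)!}\Big),\qquad b_J=\sum_{j\in J}b_j .$$
Here $\pi$ runs over the partitions of the set of poles into blocks with residue sum zero.

Insert this in Proposition~\ref{prop:backbone}(ii). In genus $0$ the same formula holds, with no edges. A block consists of a resonant set $I$ of simple poles and $c\geq0$ nodes, which are poles of orders $p_l+1$. By the exponential formula, $k^2\ba(k)$ and $-[u^{k+1}]\exp(-k\sum_{b\geq1} C_bu^b)$ have the same terms of positive degree in the $\theta_j$, where
$$C_b=\sum_{I\ \rm resonant}\theta_I\sum_{c\geq0}\frac{(b-1)!}{c!\,(b-|I|-c)!}\sum_{\sum(p_l+1)=b-|I|}\ \prod_{l=1}^c p_l\,a(p_l).$$
The sum over $c$ is $(b-1)!$ times the left side of~\eqref{eq:gafa} for $d=b-|I|$. Hence $C_b=M_b/b$, and the coefficient of $u^{k+1}$ above gives $kH_k(M)$.
\end{proof}

\section{Integrable hierarchy and the constant term identity}

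\subsection{The dispersionless KP equations}
Let $\oH^{\rm res}_0(\mathbf k;\mathbf p)$ be the closure of the locus of marked rational curves carrying a residueless differential with zeros of orders $k_a-1$ and poles of orders $p_b+1$. Define
$$\Phi_{ij}(s,w)=\sum_{l\geq0,\,c\geq1}\frac1{l!\,c!}\sum_{\mathbf k,\mathbf p}\ \prod_{a=1}^l s_{k_a}\prod_{b=1}^c w_{p_b}\int_{\oH^{\rm res}_0(i,j,\mathbf k;\mathbf p)}\prod_{a=1}^lk_a\psi_{a+2}.$$
Each coefficient in $s$ is a polynomial in $w$. Proposition~\ref{prop:backbone}(i) says that
\begin{equation}\label{eq:FPhi}
\F_{ij}=\Phi_{ij}(s,w)\big|_{w_p=p\F_p}.
\end{equation}
By~\cite{CC,BR}, the finite set $\oH_0^{\rm res}(i,j;p_1,\dots,p_c)$ has
$$(c-1)!\,[x^iy^j]\prod_{b=1}^c xy\,\frac{x^{p_b}-y^{p_b}}{x-y}$$
elements. So the polynomials $P_{ij}(w)=\Phi_{ij}(0,w)$ satisfy
$$\sum_{i,j} P_{ij}(w)\,x^iy^j=-\log\Big(1-xy\sum_pw_p\frac{x^p-y^p}{x-y}\Big),\qquad P_{1p}=w_p .$$

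The residueless classes form a partial cohomological field theory~\cite[Section~1.3]{BRZ}. In particular, the restriction of such a class to a boundary divisor is a product of two such classes. The node is a zero of order $p-1$ on one side and a pole of order $p+1$ on the other, for some $p\geq1$. If the degrees allow no such $p$, the restriction vanishes.

Write $\psi_3$ as the sum of the divisors separating the third marking from the first two. If the node is a pole on the side of the third marking, the integral on that side vanishes for dimension reasons. The remaining terms give
$$\frac{\partial\Phi_{ij}}{\partial s_k}=k\sum_p\Phi_{kp}\,\frac{\partial\Phi_{ij}}{\partial w_p}.$$
Thus the derivations $\partial_{s_k}-k\sum_p\Phi_{kp}\partial_{w_p}$ kill every $\Phi_{ij}$. They also kill $\Phi_{ij}-P_{ij}(\Phi_{11},\Phi_{12},\dots)$. This series vanishes at $s=0$, so it vanishes identically, by induction on the degree in $s$. This is the argument for the constitutive relations of Dijkgraaf and Witten~\cite{DW}. With~\eqref{eq:FPhi} it gives $\F_{ij}=P_{ij}(\F_{11},\F_{12},\dots)$, which is~\eqref{eq:kp}.

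\subsection{Proof of Theorem~\ref{thm:ct}}
We compute in $\mathbb A((\lambda^{-1}))[[s]]$. Let $X(s)$ be the sequence for which $L_{X(s)}$ is the inverse of $z(\lambda)$. By~\eqref{eq:lagrange}, $H_k(X(s))=\F_{1k}$. Let $B_k$ be the polynomial part of $L_{X(s)}^k$. Taking $x=1/\zeta$ and $y=1/\lambda$ in~\eqref{eq:kp} gives
$$-\log\frac{z(\zeta)-z(\lambda)}{\zeta}=\sum_{k\geq1}\frac{\zeta^{-k}}k\Big(\lambda^k+k\sum_p\F_{kp}\lambda^{-p}\Big).$$
The coefficient of $\zeta^{-k}$ on the left is a polynomial in $z(\lambda)$. Therefore
$$B_k(z(\lambda))=\lambda^k+k\sum_p\F_{kp}\lambda^{-p}.$$
Together with~\eqref{eq:dilaton}, this yields
\begin{equation}\label{eq:S}
S=z-\sum_ks_kB_k(z),\qquad \frac{\partial S}{\partial s_k}\,\frac{d\lambda}\lambda=-\frac1k\,dB_k(z).
\end{equation}
It follows that $\partial_{s_k}[\lambda^0]S^b=-\frac bk\res S^{b-1}dB_k$. At each order in $s$ this is the residue of a polynomial form in $z$, so it is zero. Hence $[\lambda^0]S^b$ does not depend on $s$, and Proposition~\ref{prop:minimal} gives~\eqref{eq:ct}.

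Now apply $\partial_{s_{k_1}}\cdots\partial_{s_{k_n}}$ to~\eqref{eq:ct} with $b=p+1$, and set $s=0$. The left side is $p(p+1)\,\ba(p,\mu)$ plus terms involving only shorter vectors and vectors $(p',\mu)$ with $p'<p$. So the identities determine $\F$. \qed

\subsection{A fixed point equation}
Let $\F^+$ be obtained from $\F$ by multiplying each term of genus $g$ by $(2\pi i)^{2g}$. Let $M^+$ be obtained from $M$ by replacing $\frac{z/2}{\sinh(z/2)}$ with $\frac{\pi z}{\sin\pi z}$. The genus is additive in all the identities above, so they also hold for $\F^+$ and $M^+$. We will meet Theorem~\ref{thm:ct} on the flat side in the following form.

\begin{corollary}\label{cor:fixed}
For a sequence $X$ with entries in $\mathbb A[[s]]$, let $B_k^X$ be the polynomial part of $L_X^k$. The system
\begin{equation}\label{eq:fixed}
X\Big(\big(y-\textstyle\sum_ks_kB^X_k(y)\big)^b\Big)=M_b^+\qquad(b\geq0)
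\end{equation}
has a unique solution, and this solution satisfies $H_k(X)=\F^+_{1k}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:lagrange}, \eqref{eq:S} and~\eqref{eq:ct}, the sequence $X(s)$ attached to $\F^+$ is a solution. The system has the form $X_b=M_b^+ +$ (terms divisible by some $s_k$). So uniqueness follows by induction on the degree in $s$.
\end{proof}

\subsection{The flows in $t$}\label{ssec:t}
The resonant sets of $R(\rho)$ are the unions of blocks. Substitute for $t_j$ the sum of the $\theta_I$ over the blocks $I$ of size $j$. This sends $\F(s,t)$ to $\F$, and $\exp(\sum t_jz^j)$ to the sum of $\theta_Iz^{|I|}$ over resonant sets. As $\rho$ varies, these substitutions separate polynomials in $t$. Hence~\eqref{eq:ct}, \eqref{eq:kp} and~\eqref{eq:S} hold for $\F(s,t)$, and
$$\partial_{t_j}M(f)=M(f^{(j)})\quad\text{for every polynomial } f.$$

Differentiate the identity $\res f(S)\,d\log\lambda=M(f)$ with respect to $t_j$. Since $\partial_{t_j}S\,d\log\lambda=-d\Theta_j$, we obtain
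$$-\res f'(S)\,d\Theta_j=\res f^{(j)}(S)\,(\partial_S\log\lambda)\,dS .$$
Put $\Delta=\Theta_j-(-1)^j\partial_S^{j-1}\log\lambda$. Integration by parts gives $\res\Delta\,d(f'(S))=0$. By~\eqref{eq:S}, each power of $z$ is a polynomial in $S$ at each order in $s$. So $\res\Delta\,d(z^b)=0$ for all $b\geq1$, that is, $\Delta_-=0$. As $(\Theta_j)_-=\Theta_j$, this is~\eqref{eq:tflow}. Theorem~\ref{thm:kp} is proved.

\section{Flat geometry of isoresidual fibres}

In this section $m\geq2$. We reduce Theorem~\ref{thm:measure} to a count of square-tiled surfaces.

\subsection{Strip coordinates}
Multiplying $\omega$ by a complex number of modulus one preserves areas and measures. So we may assume that $\re r$ and $r$ have the same resonant sets.

Almost every $\omega\in F_r$ then has no vertical saddle connection. Indeed, if the class of a saddle connection in $H_1(C,\{Z_i\})$ is non-zero, the real part of its period is a non-constant affine function on $F_r$. If the class is zero, the saddle connection is a separating loop. Its period is then some $r_I\neq0$, and $\re r_I\neq0$.

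By the trajectory structure of differentials~\cite{Str,BS}, such a surface is a union of $|\mu|$ infinite vertical strips, with one zero on each boundary line. Each strip runs from a pole with $\re r_j<0$ up to a pole with $\re r_j>0$. The strips are the edges of a connected bipartite ribbon graph $G$ whose vertices are the poles. Only finitely many graphs occur.

The strip $e$ is crossed by a saddle connection of period $x_e+iy_e$ with $x_e>0$. These saddle connections form a basis of $H_1(C\setminus\{Q_j\},\{Z_i\};\ZZ)$. Conversely, any periods with $x_e>0$ define a surface, and it lies in $F_r$ exactly when
\begin{equation}\label{eq:flow}
\sum_{e\ni j}(x_e+iy_e)={\rm sign}(\re r_j)\,r_j\qquad(1\leq j\leq m).
\end{equation}
Thus, up to a null set, $F_r$ is the disjoint union of the sets $(\mathsf P_G\times \mathsf Y_G)/\Aut G$. Here $\mathsf P_G$ is a bounded, relatively open polytope that depends only on $\re r$, and $\mathsf Y_G$ is an affine space. Both have dimension $N$, and $\nu_r$ is the product of their lattice-normalized Lebesgue measures.

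\begin{lemma}\label{lem:lip}
For $x\in \mathsf P_G$ and arbitrary real vectors $y,y'$, we have $A(x,\tau y)=\tau A(x,y)$ for $\tau>0$, and
$$|A(x,y)-A(x,y')|\leq\sum_j|\re r_j|\sum_{e\ni j}|y_e-y_e'| .$$
Moreover $A$ is continuous in $(x,y)$.
\end{lemma}

\begin{proof}
Cut along the crossing saddle connections. The piece containing an upper pole $Q_j$ is the region above a broken line with steps $(x_e,y_e)$, $e\ni j$, modulo translation by the sum of the steps. Subtract from this broken line the linear function with the same average slope. We get a function $f_j$ of period $|\re r_j|$. The piece contributes the integral of $\max f_j-f_j$ over one period to the area of the core. A lower pole contributes the integral of $f_j-\min f_j$.

The function $f_j$ is linear in $y$, up to an additive constant. Its total variation over a period is at most $2\sum_{e\ni j}|y_e|$, so its oscillation is at most $\sum_{e\ni j}|y_e|$. All three claims follow.
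\end{proof}

Choose a spanning tree of $G$, and let $y^0\in \mathsf Y_G$ be the solution supported on it. For a tree edge $e$ at $j$ we have $|y_e^0|=|\im r_I|$, where $I$ is the branch of the tree beyond $e$. These branches are disjoint, so $\sum_{e\ni j}|y^0_e|\leq\|r\|$. Translation by $y^0$ maps the chart of $F_{\re r}$ onto the chart of $F_r$. It preserves the measure and changes $A$ by at most $\|r\|^2$. So the complex case of Theorem~\ref{thm:measure} follows from the real case.

From now on $r$ is real. Then $\mathsf Y_G$ is a vector space, and Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:homog}
\nu_r\{A\leq T\}=\frac{T^N}{N!}\int_{F_r}e^{-A}\,d\nu_r .
\end{equation}
At this stage both sides could be infinite.

\subsection{Square-tiled surfaces with boundary}
For $\varepsilon>0$, let $F_r^\varepsilon\subset F_r$ be the set of differentials for which $\im\omega$ has a primitive
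$$\mathsf h\colon C\setminus\{Q_j\}\to\RR/\varepsilon\ZZ\qquad\text{with}\qquad\mathsf h(Z_i)=\varepsilon\,(i-\tfrac12)/n .$$
The real parts of the periods give $F_r^\varepsilon$ a lattice-normalized $N$-dimensional measure $dx$.

Let $d(\omega)$ be the length of the part of $\mathsf h^{-1}(0)$ in the core. The length of a level set in the core changes only when the level crosses a zero. The jump is, up to sign, the sum of the residues of the half-infinite cylinders attached to that zero. Hence
\begin{equation}\label{eq:Ad}
|A-\varepsilon d|\leq\varepsilon\|r\| .
\end{equation}
For an integer vector $r$, we define
$$\cN(\mu,r;q)=\sum_\omega\frac{q^{d(\omega)}}{|\Aut\omega|},$$
where the sum is over all $\omega\in F^1_r$ whose relative periods have integer real parts.

\begin{proposition}[see Section~\ref{sec:count}]\label{prop:count}
Let $r$ vary among the integer vectors with the same resonant sets as $R$, and let $\beta>0$. Then
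$$\beta^N\cN(\mu,r;e^{-\beta})\longrightarrow\frac{|\mu|!}2\Vol(\mu,R)\qquad\text{as }\ \beta\|r\|\to0 .$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
We first discretize the vertical direction. The argument above shows that almost every point of $F_r^\varepsilon$ has no vertical saddle connection. In strip coordinates, $F_r^\varepsilon$ is given by restricting $y$ to a coset of $\varepsilon$ times the integer lattice of $\mathsf Y_G$. By Lemma~\ref{lem:lip}, $A$ varies by $O(\varepsilon)$ on each cell of this lattice, uniformly in $x$ and $y$. With~\eqref{eq:Ad} we get, in $[0,\infty]$,
\begin{equation}\label{eq:first}
\int_{F_r}e^{-A}d\nu_r=e^{O(\varepsilon)}\ \varepsilon^N\!\int_{F^\varepsilon_r}e^{-\varepsilon d}\,dx .
\end{equation}

Next we fix $\varepsilon$ and discretize the horizontal direction. The horizontal leaves of $\omega\in F_r^\varepsilon$ lie in level sets of $\mathsf h$, so they are closed or are saddle connections. The surface is cut into $m$ half-infinite cylinders and some finite cylinders, according to one of finitely many diagrams.

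For a given diagram, the heights of the finite cylinders run independently through arithmetic progressions of step $\varepsilon$ and first term at least $\varepsilon/n$. The lengths $\ell_e>0$ of the saddle connections and the twists of the finite cylinders are integral coordinates for $dx$. The twist of a cylinder $c$ of circumference $w_c$ lies in $\RR/w_c\ZZ$. The lengths form a flow on the connected graph whose vertices are the cylinders and whose edges are the saddle connections. The divergence is $0$ at finite cylinders and $r_j$ at the others.

Sum $e^{-\varepsilon d}$ over the heights and integrate over the twists. The result is a continuous function of the lengths. By~\eqref{eq:Ad} it is at most
$$e^{\varepsilon\|r\|}\prod_c\frac{w_c\,e^{-\varepsilon w_c/n}}{1-e^{-\varepsilon w_c}} .$$
Each $\ell_e$ is at most some $w_c$ or some $|r_j|$. So this function is bounded and decays exponentially.

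The resonance equations define a rational subspace. For large integers $K$ we can therefore choose $r^K\in\ZZ^m$ with the same resonant sets as $r$ and with $r^K-Kr$ bounded. Then $K^{-N}\cN(\mu,r^K;e^{-\varepsilon/K})$ is a sum, over diagrams, of Riemann sums of mesh $1/K$ for these functions. The domains are the polyhedra of positive flows with divergence $r^K/K$.

If a coordinate $\ell_e$ is constant on the affine space of flows, then $e$ is a bridge and $\ell_e$ is a partial sum of residues. This sum is positive for $r^K/K$ if and only if it is positive for $r$, once $K$ is large. So the polyhedra converge outside finitely many hyperplanes, and
$$\varepsilon^N\int_{F_r^\varepsilon}e^{-\varepsilon d}dx=\lim_{K\to\infty}(\varepsilon/K)^N\,\cN(\mu,r^K;e^{-\varepsilon/K}).$$
For $\beta=\varepsilon/K$ we have $\beta\|r^K\|\to\varepsilon\|r\|$. Now let $\varepsilon\to0$. By~\eqref{eq:first} and Proposition~\ref{prop:count},
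\begin{equation}\label{eq:laplace}
\int_{F_r}e^{-A}\,d\nu_r=\frac{|\mu|!}2\Vol(\mu,R).
\end{equation}
With~\eqref{eq:homog}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
The residue map $\cH(\mu,R)\to R$ is open. So a non-empty stratum contains a non-empty fibre $F_r$ to which Theorem~\ref{thm:measure} applies. This fibre has positive measure, so $V>0$.

For the inequality, choose real vectors $r$ and $r'$ with the resonant sets of $R$ and $R'$. For small $\tau>0$, the vector $r+\tau r'$ has the resonant sets of $R'$. In strip coordinates the conditions $x_e>0$ are open and $A$ is continuous. Apply Fatou's lemma to~\eqref{eq:laplace} as $\tau\to0$.
\end{proof}

\begin{remark}
Take $\mu=(3)$ and $r=(1,-1)$, so $g=1$. Proposition~\ref{prop:minimal} gives $a=-1/24$, and~\eqref{eq:laplace} predicts $\pi^2/6$. There is one graph $G$, with three edges and three automorphisms. The plane $\mathsf Y_G$ splits into six sectors with equal contributions. On the sector $y_1,y_2>0$ one finds $A=y_1(1-x_2)+y_2(1+x_1)$. The integral is therefore
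$$\frac63\iint_{x_1,x_2>0,\ x_1+x_2<1}\frac{dx_1\,dx_2}{(1+x_1)(1-x_2)}=\frac{\pi^2}6 .$$
\end{remark}

\section{Counting square-tiled surfaces with boundary}\label{sec:count}

Here we prove Proposition~\ref{prop:count}. Throughout, $r$ is an integer vector and $q=e^{-\beta}$. Limits are taken as $\beta\|r\|\to0$, with the resonant sets fixed.

\subsection{A trace formula}
On the ring of symmetric functions $\Lambda=\RR[\mathsf p_1,\mathsf p_2,\dots]$, put $\alpha_{-w}=\mathsf p_w$ and $\alpha_w=w\,\partial/\partial\mathsf p_w$ for $w>0$. Let $E$ be the degree operator. With $\gamma=(1\,2\cdots k)$ and $\ell(c)=\sum_{a\in c}\ell_a$, define the cut-and-join operator
$$\Sigma_k=\sum_{\sigma\in \mathfrak S_k}\ \sum_{\ell\in\ZZ_{>0}^k}\ \prod_{c\ \text{cycle of}\ \gamma\sigma}\alpha_{-\ell(c)}\prod_{c\ \text{cycle of}\ \sigma}\alpha_{\ell(c)} .$$
It describes the effect on cycle types of multiplying a permutation by the sum of the cycles $(a_1\cdots a_k)$, over all tuples of distinct letters. Indeed, $\sigma$ is the first return map to these letters and $\ell$ lists the return times. So $\Sigma_k$ is diagonal in the Schur basis. Its eigenvalue on a Young diagram $Y$ is the normalized character of a $k$-cycle. Frobenius' formula, in the form given in~\cite{Bia}, expresses this eigenvalue as
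\begin{equation}\label{eq:frob}
-\frac1k[z^{-1}]\prod_{j=0}^{k-1}\mathsf L_Y(z-j),\qquad \mathsf L_Y(z)=\frac{\prod_i(z-a_i)}{\prod_i(z-b_i)} .
\end{equation}
Here $a_i$ and $b_i$ are the contents of the addable and removable boxes of $Y$, and the expansion is at infinity.

A pair $(\sigma,\ell)$ also describes a zero of angle $2\pi k$, with a chosen outgoing horizontal direction, all of whose horizontal separatrices are loops. The loops have lengths $\ell_a$. The cycles of $\sigma$ are the lower boundary circles of a neighbourhood of the loops, and the cycles of $\gamma\sigma$ are the upper ones.

To introduce the poles, we put
$$U=\exp\Big(\sum_j\frac{\theta_j\,\alpha_{r_j}}{\beta r_j}\Big),\qquad\langle O\rangle=\frac{\Tr(q^E\,UOU^{-1})}{\Tr q^E}\in\mathbb A .$$
Then $U\alpha_{-w}U^{-1}=\alpha_{-w}+\beta^{-1}\sum_{r_j=w}\theta_j$ for all $w\neq0$. We write $\kappa$ for the joint cumulants of commuting operators with respect to $\langle\,\cdot\,\rangle$.

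\begin{lemma}\label{lem:trace}
We have $[\theta_1\cdots\theta_m]\,\kappa(\Sigma_{k_1},\dots,\Sigma_{k_n})=\beta^{-m}\,k_1\cdots k_n\,\cN(\mu,r;q)$.
\end{lemma}

\begin{proof}
Expand $\langle\Sigma_{k_n}\cdots\Sigma_{k_1}\rangle$ by Wick's theorem. Each boundary circle is either replaced by some $\theta_j/\beta$ or contracted with another circle. In the first case we attach the half-infinite cylinder of $Q_j$.

The contraction of an upper circle of $Z_i$ with a lower circle of $Z_{i'}$, both of length $w$, is $w/(1-q^w)$ if $i'>i$ and $wq^w/(1-q^w)$ otherwise. This is the sum over the $w$ twists and all possible heights of a cylinder joining the two circles, with a factor $q^w$ for each crossing of the level $\mathsf h=0$.

So the moment counts possibly disconnected surfaces, with a zero on each component and a chosen direction at each zero. The cumulant keeps the connected ones.
\end{proof}

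\subsection{Cumulants of linear statistics}
The weights that $\langle\,\cdot\,\rangle$ puts on Young diagrams are a formal instance of Borodin's periodic Schur process~\cite{Bor}. As in~\cite{Bor,BB}, we make it determinantal by adding a charge.

Take one copy of $\Lambda$ for each $c\in\ZZ$ and replace $E$ by $E+c^2/2$. This does not change the normalized traces above. The direct sum is the fermionic Fock space, in which $(Y,c)$ corresponds to the set $\{Y_i-i+\frac12+c\}\subset\ZZ+\frac12$. Let $n_x$ be the occupation number of $x$. When $U=1$, the $n_x$ are independent with means $\varrho(\beta x)$, where $\varrho(y)=1/(1+e^y)$.

For a polynomial $\phi$, put
$$\sX(\phi)=\phi(0)+\sum_x\Big(\phi\big(\beta x+\tfrac\beta2\big)-\phi\big(\beta x-\tfrac\beta2\big)\Big)(n_x-\mathbf 1_{x<0}),\qquad\sX_b=\sX(y^b).$$
The sum telescopes to $\sum\phi(\beta(a_i+c))-\sum\phi(\beta(b_i+c))$. Hence $L_{\sX}(z)=\beta\,\mathsf L_Y(z/\beta-c)$. The residue in~\eqref{eq:frob} is invariant under translation, so
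\begin{equation}\label{eq:SigmaH}
\beta^{k+1}\Sigma_k=H_k(\sX)+\beta\cdot(\text{a fixed polynomial in }\beta,\sX_1,\sX_2,\dots).
\end{equation}

\begin{lemma}\label{lem:cumulants}
We have $\langle\sX(\phi)\rangle\to M^+(\phi)$, and for $l\geq2$
$$\beta^{1-l}\,\kappa\big(\sX(\phi_1),\dots,\sX(\phi_l)\big)\longrightarrow M^+\big(\partial_y^{\,l-2}(\phi_1'\cdots\phi_l')\big).$$
\end{lemma}

\begin{proof}
On the one-particle space with basis $e_x$, let $De_x=xe_x$ and $T_we_x=e_{x-w}$. The operator $\alpha_w$ is the second quantization of $T_w$. So $U$ acts on fermions through $u=\exp(\sum\theta_jT_{r_j}/\beta r_j)$. By the fermionic Wick theorem, the $n_x$ are determinantal with kernel
$$\mathsf K=u^{-1}\varrho(\beta D)\,u=\sum_{I\subset\{1,\dots,m\}}\theta_I\,T_{r_I}\,\varrho_I(\beta D),\qquad\varrho_I=\prod_{j\in I}(-\nabla_{\beta r_j})\,\varrho .$$
Here $\nabla_hf(y)=(f(y)-f(y-h))/h$. We have $\varrho_I\to(-\partial_y)^{|I|}\varrho$, and $\varrho_I(y)=O(e^{-|y|})$ uniformly when $I\neq\emptyset$.

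For compactly supported $f$, the determinantal property gives the following identity of formal series in $f$:
$$\log\big\langle e^{\sum_x f(\beta x)n_x}\big\rangle=\operatorname{tr}\log\big(1+(e^{f(\beta D)}-1)\mathsf K\big).$$
So the joint cumulant of the statistics $\sum_x f_i(\beta x)n_x$, $1\leq i\leq l$, is a finite combination of traces of products of the $f_i(\beta D)$ and $\mathsf K$.

In such a product, the coefficient of $\theta_I$ has total shift $r_I$. Its trace vanishes unless $I$ is resonant. If $I$ is resonant, we commute the shifts past the functions until they cancel. This translates the arguments by at most $\beta\|r\|$. So $\beta$ times the trace is a Riemann sum, and in the limit $\mathsf K$ is replaced by the function $\varrho(y-\theta)$, where $\theta=\sum\theta_j$.

The $l$-th derivative of $\log(1+(e^\tau-1)\varrho(y))$ at $\tau=0$ is $(-\partial_y)^{l-1}\varrho$. Hence $\beta$ times the cumulant tends to
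\begin{equation}\label{eq:symbol}
\Pi\int_\RR f_1(y)\cdots f_l(y)\,(-\partial_y)^{l-1}\varrho(y-\theta)\,dy ,
\end{equation}
where $\Pi$ deletes the non-resonant monomials $\theta_I$.

This remains true for $f_i$ of polynomial growth, provided that for $l=1$ we subtract $\mathbf 1_{y<0}$ from $n_x$ and from $\varrho$. Indeed, for $I\neq\emptyset$ every term contains a factor $\varrho_J$ with $J\neq\emptyset$. For $I=\emptyset$ the summand is exactly the integrand of~\eqref{eq:symbol} at $\theta=0$. So the Riemann sums are dominated by a polynomial times $e^{-|y|}$. On the Fock space side, cut-offs are removed by dominated convergence at fixed $\beta$ and $r$: the diagonal entries of $U^{-1}q^EU$ are at most $q^E$ times a polynomial in $E$.

Now take $f_i(y)=(\phi_i(y+\beta/2)-\phi_i(y-\beta/2))/\beta$, which tends to $\phi_i'$, and integrate by parts in~\eqref{eq:symbol}. Since $\int e^{zy}(-\varrho'(y))\,dy=\pi z/\sin\pi z$, we have
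$$\Pi\int\phi(y)\,\big(-\varrho'(y-\theta)\big)\,dy=M^+(\phi).$$
The lemma follows.
\end{proof}

\subsection{Summation over trees}
Let $G_0,\dots,G_l$ be monomials in the $\sX_b$. The formula of Leonov and Shiryaev~\cite{LS} writes $\kappa(G_0,\dots,G_l)$ as a sum, over partitions of the set of all their factors, of products of cumulants of blocks. A partition occurs when the bipartite graph joining monomials to blocks, with one edge per factor, is connected.

By Lemma~\ref{lem:cumulants}, a graph with first Betti number $h$ contributes $O(\beta^{l+h})$. So $\beta^{-l}\kappa(G_0,\dots,G_l)$ converges, and only trees contribute to the limit. In particular the error term in~\eqref{eq:SigmaH} does not affect such limits.

Put $H=\sum_k s_kH_k(\sX)$. For a polynomial $G$ in the $\sX_b$, define coefficientwise in $s$
$$\langle G\rangle_s=\lim\frac{\langle G\,e^{H/\beta}\rangle}{\langle e^{H/\beta}\rangle}=\sum_{l\geq0}\frac1{l!}\lim\beta^{-l}\kappa(G,\underbrace{H,\dots,H}_l).$$
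The covariance of $G$ and $G'$ for this tilted functional is
$$\sum_l\frac{\beta^{-l}}{l!}\,\kappa(G,G',H,\dots,H)=O(\beta).$$
Hence $G\mapsto\langle G\rangle_s$ is a ring morphism. Thus $\langle G\rangle_s=G(X)$, where $X_b=\langle\sX_b\rangle_s$.

Consider a tree contributing to $X(\phi)=\langle\sX(\phi)\rangle_s$, and remove the block containing $\sX(\phi)$. What remains is an unordered collection of trees. Each is rooted at a monomial of $H$ from which one factor $\sX_b$ has been removed. For a given $b$, the sum over such rooted trees is $\langle\partial H/\partial\sX_b\rangle_s$. Put $\varphi(y)=\sum_b\langle\partial H/\partial\sX_b\rangle_s\,y^b$. Lemma~\ref{lem:cumulants} now gives
$$X(\phi)=M^+\Big(\phi+\sum_{l\geq1}\frac1{l!}\,\partial_y^{\,l-1}\big(\phi'\,(\varphi')^l\big)\Big).$$
By Lagrange's formula, the argument of $M^+$ is $\phi$ composed with the inverse of $y\mapsto y-\varphi'(y)$. Therefore
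$$X\big((y-\varphi'(y))^b\big)=M_b^+ .$$
Since $b\,\partial H_k/\partial X_b=[z^{b-1}]L_X^k$, we have $\varphi'=\sum_ks_kB_k^X$. So $X$ solves~\eqref{eq:fixed}, and Corollary~\ref{cor:fixed} gives $\langle H_k(\sX)\rangle_s=\F_{1k}^+$.

Compare coefficients in $s$, using~\eqref{eq:dilaton} and~\eqref{eq:SigmaH}. We get
$$\beta^{|\mu|+1}\,[\theta_1\cdots\theta_m]\,\kappa(\Sigma_{k_1},\dots,\Sigma_{k_n})\longrightarrow(2\pi i)^{2g}\,|\mu|\,a(\mu,R).$$
As $|\mu|+1-m=N$, Lemma~\ref{lem:trace} turns this into Proposition~\ref{prop:count}. \qed

\section{Uniform asymptotics}

We prove Theorem~\ref{thm:asym}. Put
$$v(\mu,\rho)=\tfrac12\,k_1\cdots k_n\Vol(\mu,R(\rho))\geq0,\qquad K=2g+m .$$
By~\eqref{eq:dilaton}, adding an entry $1$ to $\mu$ does not change $v$. If all $k_i\geq2$, then $K-1\leq|\mu|\leq2K-4$. So $v$ takes finitely many values for each $K$, and we may assume that $K$ is large. All implied constants, and the constants denoted $C$, are absolute.

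\subsection{A counting estimate}
Given $d$, we put for $e\geq2$
$$f(e)=\Big\lceil\frac{e+2}4\Big\rceil,\qquad\chi(e)=3\sqrt{f(e)}\,\min\Big(\frac12,\frac{4f(e)}d\Big)^{f(e)} .$$
Since $f(e)\geq2$ for $e\geq3$, we have
\begin{equation}\label{eq:chi}
\sum_{e\geq2}e^2\chi(e)=O(d^{-1}),\qquad\sum_{e\geq3}e^2\chi(e)=O(d^{-2}).
\end{equation}

\begin{lemma}\label{lem:boxes}
Let $d=e_1+\dots+e_c$ with $e_1\geq e_l\geq2$ for all $l$. Let $D$ be the number of ways to distribute a given finite set into $c$ boxes, with at most $(3e_l-2)/4$ elements in box $l$. Then
$$D\cdot\frac{\prod_l(e_l-1)!}{(d-1)!}\leq c\prod_{l\geq2}\chi(e_l).$$
\end{lemma}

\begin{proof}
Let $f_l=f(e_l)$ and $F=\sum f_l\geq d/4$. Box $l$ holds at most $e_l-f_l$ elements. A distribution is a word in the letters $1,\dots,c$, and it extends to a word with exactly $e_l-f_l$ letters $l$. So, in terms of multinomial coefficients,
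$$D\leq\binom{d-F}{e-f}\leq\binom de\binom Ff^{-1}.$$
Next, $F!/f_1!\geq(F/{\rm e})^{F-f_1}$ and $f_l!\leq3\sqrt{f_l}\,(f_l/{\rm e})^{f_l}$, while $f_l\leq F/2$ for $l\geq2$. Hence $\binom Ff^{-1}\leq\prod_{l\geq2}\chi(e_l)$. Finally $\binom de\prod(e_l-1)!/(d-1)!=d/\prod e_l\leq c$.
\end{proof}

\subsection{One zero}
With $d=k+1$, Proposition~\ref{prop:minimal} reads
$$v((k),\rho)=\sum_{c\geq1}\frac{(-k)^{c-1}}{c!}\sum\frac{\prod_l(e_l-1)!\,\eta_{g_l}}{(d-1)!}.$$
The inner sum is over the decompositions $g=\sum g_l$ and the distributions $\rho^1,\dots,\rho^c$ of the blocks of $\rho$ such that $e_l=2g_l+|\rho^l|\geq2$. Box $l$ contains at most $e_l/2$ blocks, so Lemma~\ref{lem:boxes} applies.

By~\eqref{eq:chi}, the terms with a given $c$ total $O(C^c/c!)$ in absolute value. Those in which at least two $e_l$ exceed $2$ total $O(C^c/(c!\,k))$. Up to $O(1/k)$, we may therefore keep only the terms in which $j=c-1\leq\sqrt k/2$ of the $e_l$ equal $2$.

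Each of these $j$ boxes carries either a block of size $2$ or genus one. Write $(\ell_2)_j$ for the falling factorial. The terms with a given $j$ add up to
$$\frac{(-k)^j(k-2j)!}{j!\,k!}\sum_{i\leq\min(j,g)}\binom ji(\ell_2)_{j-i}\,\eta_1^i\,\eta_{g-i}=\frac{(-1)^j}{j!}\Big(\eta_g\,(\ell_2/k)^j+O(C^j/k)\Big).$$
Summing over $j$ gives
\begin{equation}\label{eq:onezero}
v((k),\rho)=\eta_g\,e^{-\ell_2/k}+O(1/k).
\end{equation}

\subsection{Several zeros}
Let $n\geq2$, all $k_i\geq2$, and $d=|\mu|$. Extracting coefficients from~\eqref{eq:kp} and using~\eqref{eq:dilaton}, we get
\begin{equation}\label{eq:vrec}
v(\mu,\rho)=\sum_{c\geq1}\frac1c\sum\frac{\prod_l(e_l-1)!\;v(\mu^l,\rho^l)}{(d-1)!}.
\end{equation}
The inner sum is over compositions $k_1=\sum i_l$ and $k_2=\sum j_l$ into $c$ positive parts, distributions $J_1,\dots,J_c$ of the zeros $3,\dots,n$, and distributions $\rho^1,\dots,\rho^c$ of the blocks. Here $\mu^l=(i_l+j_l-1,\mu_{J_l})$ and $e_l=|\mu^l|+1$, so that $\sum e_l=d$.

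In a non-zero term, $|J_l|\leq(e_l-2)/2$ and $|\rho^l|\leq e_l-|J_l|$. So box $l$ contains at most $(3e_l-2)/4$ zeros and blocks in total, and Lemma~\ref{lem:boxes} applies. There are at most $e_l^2$ choices of $(i_l,j_l)$ in each box other than a largest one, and these determine the last choice.

The terms with $c=1$, and those with $c=2$ and some $e_l=2$, add up to
\begin{equation}\label{eq:main}
v(\mu',\rho)+\frac{\ell_2\,v(\mu'',\rho'')+\eta_1\,v(\mu'',\rho)}{(d-1)(d-2)} .
\end{equation}
Here $\mu'=(k_1+k_2-1,k_3,\dots)$, $\mu''=(k_1+k_2-3,k_3,\dots)$, and $\rho''$ is $\rho$ with one part $2$ removed. Terms of negative genus are zero. By~\eqref{eq:chi}, the other terms of~\eqref{eq:vrec} total $O(d^{-2})$ if each factor $v(\mu^l,\rho^l)$ is replaced by an absolute constant.

\emph{The numbers $v$ are bounded.} For $m=0$ this follows from~\cite{Agg}, where it is shown that $v\to2$ uniformly as $g\to\infty$. By Corollary~\ref{cor:positive}, it remains to treat $\rho=(m)$. Let $b_K$ be the maximum of $v$ over the strata with at most one block and with $2g+m\leq K$.

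In each term with $c\geq2$, exactly one factor has poles, and that factor is at most $b_{K-1}$. Since $\ell_2\leq1$, we get $v(\mu,\rho)\leq v(\mu',\rho)+O(K^{-2})\,b_{K-1}$. After fewer than $K$ steps we reach~\eqref{eq:onezero}. So $b_K\leq\max(b_{K-1},\,C+Cb_{K-1}/K)$, and the sequence $b_K$ is bounded.

\emph{The error term.} We now know that $v(\mu,\rho)$ equals~\eqref{eq:main} up to $O(d^{-2})$, for every $\rho$. Put $\mathcal E(\mu,\rho)=|v(\mu,\rho)-\eta_ge^{-\ell_2/|\mu|}|$. Let $\mathcal E_K$ be its maximum over the strata with $2g+m=K$ and all $k_i\geq2$.

After deleting a possible entry $1$ from $\mu''$, we see that $v(\mu'',\rho'')$ differs from $\eta_ge^{-\ell_2/d}$ by at most $\mathcal E_{K-2}+O(1/d)$. Moreover
$$e^{-\ell_2/d}=e^{-\ell_2/(d-1)}+\frac{\ell_2\,e^{-\ell_2/d}}{(d-1)(d-2)}+O(d^{-2}).$$
Therefore
$$\mathcal E(\mu,\rho)\leq\mathcal E(\mu',\rho)+\frac{\ell_2}{(d-1)(d-2)}\,\mathcal E_{K-2}+O(d^{-2}).$$
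Iterate this until one zero is left, and use~\eqref{eq:onezero}. We have $\ell_2\leq K/2$ and $\sum_{d\geq K}\frac1{(d-1)(d-2)}=\frac1{K-2}$. So for large $K$,
$$\mathcal E_K\leq\tfrac23\,\mathcal E_{K-2}+O(1/K).$$
Hence $\mathcal E_K=O(1/K)$. Since $|\mu|\leq 2K$, Theorem~\ref{thm:asym} follows. \qed

\end{document}
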